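\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\journal{ }
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\dg{\dot{\mathfrak{g}}}
\def\ddg{\ddot{\mathfrak{g}}}
\def\fL{\mathfrak{L}}
\def\fl{\mathfrak{l}}
\def\fh{\mathfrak{h}}
\def\fn{\mathfrak{n}}
\def\cL{\mathcal{L}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cJ{\mathcal{J}}
\def\bC{\mathbb{C}}
\def\bN{\mathbb{N}}
\def\bZ{\mathbb{Z}}
\def\one{\mathbf{1}}
\def\Inv{\mathrm{Inv}}
\def\Loc{\mathrm{Loc}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Vir{\mathrm{Vir}}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{exam}{Example}

\begin{document}
\begin{frontmatter}

\title{$(d,\sigma)$-twisted Affine-Virasoro superalgebras\\ with an arbitrary derivation}
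\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\"u, You and Zhao determined the central extensions and the simple quasi-finite modules of the $(d,\sigma)$-twisted Affine-Virasoro superalgebra $\fL=\fL(\dg,d,\sigma)$ when $1$ is not an eigenvalue of $d$. We solve both problems for every $d$. The second cohomology acquires new summands, one of which consists of non-polynomial cocycles. For every central extension of $\fL$, a simple quasi-finite module is a highest weight, lowest weight or cuspidal module, and we list the cuspidal ones without repetition. They include loop modules with a pole and modules with a nonzero central charge of Clifford type. The main step holds for any finite Lie conformal superalgebra with a Virasoro element, where it gives a bijection between simple cuspidal modules over the twisted loop algebra and finite irreducible graded conformal modules.
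\end{abstract}

\end{frontmatter}

\section{Introduction}

The symbols $\bZ,\bN,\bC$ stand for the integers, the positive integers and the complex numbers, and the ground field is $\bC$. Modules over superalgebras are $\bZ_2$-graded, their homomorphisms are even, and $|x|$ is the parity of $x$. We put $[\mu]=\mu+\bZ$ for $\mu\in\bC$, and we reserve the word \emph{graded} for gradings by $\bC/\bZ$ compatible with parity. Elements occurring in formulas are taken homogeneous for both gradings.

The Witt algebra $W$ has a basis $\fl_k$, $k\in\bZ$, with $[\fl_i,\fl_j]=(j-i)\fl_{i+j}$, and its universal central extension is the Virasoro algebra $\Vir$. A \emph{weight} module is a direct sum $M=\bigoplus_\mu M_\mu$ of eigenspaces of $\fl_0$. It is \emph{quasi-finite} if all $M_\mu$ are finite dimensional. It is \emph{cuspidal} if these dimensions are bounded and the weights lie in finitely many cosets of $\bZ$; the last condition is automatic for the simple modules considered here. Mathieu \cite{Ma} classified the simple quasi-finite $\Vir$-modules. Similar classifications were later obtained for many algebras containing $\Vir$, for instance in \cite{CLW,Liu,LPX,MMZ}.

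Let $\dg$ be a finite dimensional Lie superalgebra, $d$ an even derivation of $\dg$, and $\sigma$ an automorphism of order $n$ commuting with $d$. For $a\in\frac1n\bZ$ let $\dg_{[a]}$ be the eigenspace of $\sigma$ for the eigenvalue $e^{2\pi\sqrt{-1}a}$. The \emph{$(d,\sigma)$-twisted Affine-Virasoro superalgebra} $\fL=\fL(\dg,d,\sigma)$ of L\"u, You and Zhao \cite{LYZ} is spanned by $W$ and the elements $x(a)=x\otimes t^a$, $x\in\dg_{[a]}$, with
\[
[\fl_k,x(a)]=\big((a+kd)x\big)(a+k),\qquad [x(a),y(b)]=[x,y](a+b).
\]
Let $\ddg=\bC\partial\ltimes\dg$, where $[\partial,x]=dx$ and $\sigma\partial=\partial$. Assuming that $1$ is not an eigenvalue of $d$, the authors of \cite{LYZ} computed $H^2(\fL)$. Under the same assumption they proved that a simple quasi-finite module over the universal central extension is a highest weight module, a lowest weight module, or a subquotient of a loop module built from a simple $\ddg$-module. Earlier, $H^2(\fL)$ had been found for one-dimensional even $\dg$ and all parameters in \cite{GJP} (see also \cite{BV}), and modules over untwisted algebras with diagonalizable $d$ had been studied in \cite{CLW}.

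In this paper $d$ is arbitrary. Both theorems of \cite{LYZ} then need correction terms (see Example \ref{ex1}). These are governed by the graded superspace
\[
E=\dg/\dg',\qquad \dg'=(d-1)\dg+[\dg,\dg],
\]
and by the function
\[
\kappa(a)=\begin{cases}1/a,& a\in\bC\setminus\bZ,\\ \delta_{a,0},& a\in\bZ.\end{cases}
\]
We write $\bar x$ for the image of $x$ in $E$, and $E_*=\bigoplus_{[a]\ne[0]}E_{[a]}$. One has $\fL/[\fL,\fL]\cong E_{[0]}$, so $\fL$ need not be perfect.

We count cocycles of both parities, so our $H^2(\fL)$ is the space $H^2(\fL,\bC^{1|1})_{\bar0}$ of \cite{LYZ}. The following four spaces consist of $\sigma$-invariant forms.
\begin{itemize}
\item $\cF$ is the space of $f\in\dg^*$ vanishing on $(d+1)\dg+[(d+\frac12)\dg,\dg]+[\dg,[\dg,\dg]]$.
\item $\Inv(\ddg)^\sigma$ is the space of supersymmetric invariant bilinear forms $B$ on $\ddg$.
\item $H^2(\ddg,\bC_1)^\sigma$ is the cohomology with coefficients in the line on which $\partial$ acts as $1$ and $\dg$ as $0$. Its cocycles are the pairs $(\psi,\omega)$, with $\psi\in\dg^*$ and $\omega$ a $2$-cocycle of $\dg$, such that
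\begin{equation}\label{psiomega}
\omega(dx,y)+\omega(x,dy)-\omega(x,y)=\psi([x,y]).
\end{equation}
Its coboundaries are the pairs $\big(h\circ(d-1),\,h([\cdot,\cdot])\big)$ with $h\in\dg^*$.
\item $\cK$ is the space of bilinear forms $K$ on $E$ that are super-skew-symmetric on $E_{[0]}$ and supersymmetric on $E_*$.
\end{itemize}

\begin{theo}\label{thm1}
For all $\dg$, $d$ and $\sigma$ as above,
\[
H^2(\fL)\cong\cF\oplus\Inv(\ddg)^\sigma\oplus H^2(\ddg,\bC_1)^\sigma\oplus E_{[0]}^{\,*}\oplus\cK .
\]
The class corresponding to $(f,B,(\psi,\omega),\chi,K)$ is represented by the cocycle $\alpha$ which vanishes unless the degrees of its arguments add up to zero, and satisfies
\begin{equation}\label{cocycle}
\begin{aligned}
\alpha(\fl_k,\fl_{-k})&=\tfrac{k^3-k}{12}B(\partial,\partial),\\
\alpha(\fl_k,x(-k))&=k^3f(x)+k^2B(\partial,x)+k\psi(x)+\chi(\bar x),\\
\alpha(x(a),y(-a))&=-2a^2f([x,y])+aB(x,y)+\omega(x,y)+\kappa(a)K(\bar x,\bar y).
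\end{aligned}
\end{equation}
\end{theo}

We treat the modules over all central extensions at once. On a simple quasi-finite module, even central elements act as scalars. Odd central elements act as zero, since their squares vanish. Such a module is therefore an \emph{$\alpha$-module} for an even $2$-cocycle $\alpha$, that is, a superspace $M$ with an even linear map $\rho:\fL\to\End(M)$ such that
\[
[\rho(u),\rho(v)]=\rho([u,v])+\alpha(u,v).
\]
Adding an even linear functional to $\rho$ changes $\alpha$ by a coboundary, so only the class of $\alpha$ matters. We usually omit $\rho$.

Let $C$ be an even super-skew-symmetric form on $E_{[0]}$, extended by zero to $E$. Let $\alpha_C$ be the cocycle whose only nonzero values are $\alpha_C(x(0),y(0))=C(\bar x,\bar y)$. Let $\cC$ be the associative superalgebra generated by $E$ with relations $[\bar x,\bar y]=C(\bar x,\bar y)$, and let $\cC_0$ be its subalgebra generated by $E_{[0]}$. A graded $U(\ddg)\otimes\cC$-module $V$ gives the \emph{loop module} $F(V)=\bigoplus_{\mu\in\bC}V_{[\mu]}t^\mu$, with
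\begin{equation}\label{loop}
\fl_k\cdot vt^\mu=(\mu+k\partial)v\,t^{\mu+k},\qquad
x(a)\cdot vt^\mu=\big(x+\kappa(a)\bar x\big)v\,t^{\mu+a}.
\end{equation}

\begin{theo}\label{thm2}
Let $\dg,d,\sigma$ be arbitrary, and let $\alpha$ be an even $2$-cocycle of $\fL$.
\begin{itemize}
\item[(1)] Every simple quasi-finite $\alpha$-module is a highest weight module, a lowest weight module or a cuspidal module.
\item[(2)] Nonzero cuspidal $\alpha$-modules exist if and only if $\alpha$ is cohomologous to some $\alpha_C$ with $C$ vanishing on the even part of $E_{[0]}$.
\item[(3)] The simple cuspidal $\alpha_C$-modules are exactly the following:
\begin{itemize}
\item[(a)] $F(V)$, where $V$ is a finite dimensional graded-simple $U(\ddg)\otimes\cC$-module with $\dg V+E_*V\ne0$;
\item[(b)] $I\otimes S$, where $I$ is a purely even simple cuspidal $W$-module, $S$ is a finite dimensional simple $\cC_0$-module, and $x(a)$ acts as $\delta_{a,0}\,1\otimes\bar x$.
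\end{itemize}
Two of these modules are isomorphic if and only if they have the same type and their data (the graded module $V$, or the pair $I,S$) are isomorphic.
\end{itemize}
\end{theo}

If $1$ is not an eigenvalue of $d$, then $E=0$, we may normalize $\psi=0$, and we recover the two theorems of \cite{LYZ}. Even in this case, part (3) replaces subquotients of loop modules by an exact list.

Much of Theorem \ref{thm2} does not depend on the special form of $\fL$. Let $R$ be a finite Lie conformal superalgebra \cite{K} with translation operator $T$ and an automorphism $\sigma$ of order $n$. Suppose that $R$ has a $\sigma$-fixed \emph{Virasoro element}, that is, an even element $L\neq 0$ with $[L_\lambda L]=(T+2\lambda)L$ and $L_{(0)}=T$. Let $\cL=\cL(R,\sigma)$ be its twisted loop algebra, let $R'$ be its derived algebra, and put $E=R/R'$. The algebras $\fL$ are special cases.

\begin{theo}\label{thm3}
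Parts (1) and (2) of Theorem \ref{thm2} hold for $\cL(R,\sigma)$. The finite dimensional simple $\alpha_C$-modules are those of $\cC_0$. The infinite dimensional simple cuspidal $\alpha_C$-modules are, up to isomorphism, in natural bijection with the infinite dimensional irreducible $(R,C)$-modules.
\end{theo}

The $(R,C)$-modules are defined in Section 3. When $R=R'$, they are just the finite graded conformal $R$-modules on which $L_{(0)}=T$.

Our main external tools are Mathieu's theorem and the annihilating operators of Billig and Futorny \cite{BF}. Billig \cite{Bi} proved the locality of superconformal algebras, and Chen, Liu and Yang \cite{CLY} constructed finite conformal models of the simple ones. The separation of a pole from a polynomial part, which we use repeatedly, also appears in \cite{CLY}. Instead of the $A$-covers of \cite{BF,LYZ}, we work inside the completion $\prod_\mu M_\mu$ of a module.

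Section 2 contains the proof of Theorem \ref{thm1}. In Section 3 we study cuspidal modules over $\cL(R,\sigma)$. Theorems \ref{thm2} and \ref{thm3} are proved in Section 4, and Section 5 is devoted to examples.

\section{Central extensions of $\fL$}

A function from a coset of $\bZ$ to a vector space is polynomial of degree at most $m$ exactly when it is killed by $\Delta^{m+1}$, where $\Delta q(a)=q(a+1)-q(a)$. On each coset, $a\kappa(a)$ is constant, while $\kappa$ itself is not polynomial.

\begin{lemm}\label{poly}
Let $a$ run over a coset of $\bZ$.
\begin{itemize}
\item[(a)] If $aq(a)$ is polynomial of degree at most $m+1$, then $q(a)=p(a)+\kappa(a)v$ for a unique polynomial $p$ and a unique vector $v$, and $\deg p\le m$.
\item[(b)] Let $b\neq0$ be fixed and let $p$ be a polynomial. If $\kappa(a)v+\kappa(a+b)p(a)$ is polynomial in $a$, then $v=0$.
\item[(c)] Let $G(a,b)$ be defined on a product of two cosets. If $G$ is polynomial in $b$ for each $a$, and polynomial in $a$ of degree bounded independently of $b$, then $G$ is polynomial in $(a,b)$.
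\end{itemize}
\end{lemm}

\begin{proof}
(a) Write $aq(a)=v_0+ap(a)$. If the coset is not $\bZ$, take $v=v_0$. If it is $\bZ$, then $v_0=0$ and $q-p$ is supported at $0$. (b) Multiplying by $a+b$ shows that $b\kappa(a)v$ is polynomial. (c) Use Lagrange interpolation in $a$.
\end{proof}

A $2$-cocycle of a Lie superalgebra is a super-skew-symmetric bilinear form $\alpha$ with
\begin{equation}\label{coc}
\alpha(u,[v,w])=\alpha([u,v],w)+(-1)^{|u||v|}\alpha(v,[u,w]).
\end{equation}
Let $\cL=\bigoplus_a\cL_a$ be a Lie superalgebra containing $W$ and decomposed into eigenspaces of $\mathrm{ad}\,\fl_0$. Call $\alpha$ \emph{normalized} if $\alpha(\cL_a,\cL_b)=0$ for $a+b\ne0$ and $\alpha(\fl_1,\fl_{-1})=0$.

Every cocycle is cohomologous to a normalized one. Indeed, \eqref{coc} gives $\alpha(\fl_0,[u,v])=(a+b)\alpha(u,v)$ for $u\in\cL_a$ and $v\in\cL_b$. So it suffices to subtract $h([\cdot,\cdot])$, where $h(u)=\alpha(\fl_0,u)/a$ on $\cL_a$ for $a\ne0$, and $h(\fl_0)=-\frac12\alpha(\fl_1,\fl_{-1})$. On $W$, the normalized cocycles are given by $\alpha(\fl_k,\fl_{-k})=c\frac{k^3-k}{12}$ with $c\in\bC$.

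Now let $\cL=\fL$ and $N=d-1$. Apart from $c$, a normalized cocycle consists of the forms
\[
\phi_k(x)=\alpha(\fl_k,x(-k)),\qquad \beta_a(x,y)=\alpha(x(a),y(-a))
\]
on $\dg_{[0]}$ and on $\dg_{[a]}\times\dg_{[-a]}$, respectively. We write $\phi N$ for $\phi\circ N$. For a bilinear form $\beta$ we put $d_1\beta=\beta(d\,\cdot,\cdot)$ and $d_2\beta=\beta(\cdot,d\,\cdot)$. The cocycle conditions on $\phi$ and $\beta$ are equivalent to
\begin{align}
&(j-i)\phi_{i+j}=\phi_j(j-iN)-\phi_i(i-jN),\label{E1}\\
&(a+kd_1)\beta_{a+k}-(a+k-kd_2)\beta_a=\phi_k([\cdot,\cdot]),\label{E2}\\
&\beta_a(x,[y,z])=\beta_{a+b}([x,y],z)+(-1)^{|x||y|}\beta_b(y,[x,z]),\label{E3}\\
&\beta_a(x,y)=-(-1)^{|x||y|}\beta_{-a}(y,x).\label{E4}
\end{align}
We solve these equations in three lemmas. The recursion in the first one is taken from \cite{LYZ}.

\begin{lemm}\label{phi}
The solutions of \eqref{E1} are $\phi_k=\chi+k\psi+k^2g+k^3f$, where $\psi$ is arbitrary and $\chi N=gd=f(d+1)=0$.
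\end{lemm}

\begin{proof}
Substitute $\phi_k=k^r\eta$ in \eqref{E1}. For $r=0,1,2,3$, the left side minus the right side equals, respectively,
\[
(i-j)\eta N,\qquad 0,\qquad ij(j-i)\eta(N+1),\qquad ij(j^2-i^2)\eta(N+2).
\]
Hence the listed sequences are solutions.

Let $\phi$ be any solution. After subtracting $k\phi_1$ we have $\phi_1=0$, and the case $i=1$ gives
\begin{equation}\label{rec}
(j-1)\phi_{j+1}=\phi_j(j-N).
\end{equation}
Thus $\phi_3=\phi_2(2-N)$ and $6\phi_5=\phi_2(2-N)(3-N)(4-N)$. The case $(i,j)=(2,3)$ reads $\phi_5=\phi_3(3-2N)-\phi_2(2-3N)$, which simplifies to $\phi_2N(N+1)(N+2)=0$. So $\phi_2=\eta_0+\eta_1+\eta_2$ with $\eta_r(N+r)=0$.

Subtracting the solution $(k-1)\eta_0+\frac{k^2-k}{2}\eta_1+\frac{k^3-k}{6}\eta_2$, we may assume that $\phi_1=\phi_2=0$. By \eqref{rec}, $\phi_k=0$ for all $k\ge1$. For $i<0$, \eqref{E1} now gives $\phi_i(i-jN)=0$ for all large $j$, whence $\phi_i=0$. Finally, the case $(i,j)=(-1,1)$ gives $\phi_0=0$.
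\end{proof}

We extend $\chi,\psi,g,f$ by zero to $\sigma$-invariant functionals on $\dg$.

\begin{lemm}\label{pole}
For each $K\in\cK$, the forms $\phi_k=0$ and $\beta_a(x,y)=\kappa(a)K(\bar x,\bar y)$ solve \eqref{E1}--\eqref{E4}. Every solution is uniquely the sum of such a solution and one in which $\beta_a=\sum_ja^j\beta^{(j)}$, a finite sum with $\sigma$-invariant forms $\beta^{(j)}$ on $\dg$.
\end{lemm}

\begin{proof}
For $\beta_a=\kappa(a)K$, the left side of \eqref{E2} is $\big((a+k)\kappa(a+k)-a\kappa(a)\big)K=0$, and all terms of \eqref{E3} vanish. Condition \eqref{E4} holds because $\kappa$ is an even function on $\bZ$ and an odd function off $\bZ$.

Now take any solution. Fix $a$ and put $b=a+k$. By \eqref{E2} and Lemma \ref{phi}, the expression $bd_1\beta_b+a(1-d_1)\beta_b$ is polynomial in $b$. Using two values of $a$, we see that $(1-d_1)\beta_b$ and $bd_1\beta_b$ are polynomial, and hence so is $b\beta_b$. Lemma \ref{poly}(a), applied on each coset, gives
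\[
\beta_b=\sum_jb^j\beta^{(j)}+\kappa(b)K,\qquad K(N\dg,\dg)=0.
\]
By \eqref{E4}, $K$ has the symmetry required in $\cK$. Fix $b\ne0$ in \eqref{E3}. Then $\kappa(a)K(x,[y,z])-\kappa(a+b)K([x,y],z)$ is polynomial in $a$, so $K(x,[y,z])=0$ by Lemma \ref{poly}(b). Hence $K$ descends to an element of $\cK$.
\end{proof}

\begin{lemm}\label{polypart}
Let $\phi$ be as in Lemma \ref{phi} and $\beta_a=\sum_ja^j\beta^{(j)}$. Then \eqref{E2}--\eqref{E4} hold if and only if all of the following hold.
\begin{itemize}
\item[(i)] $\chi([\dg,\dg])=0$, and $\beta^{(j)}=0$ for $j\ge3$.
\item[(ii)] $\omega=\beta^{(0)}$ is a $2$-cocycle of $\dg$ satisfying \eqref{psiomega}.
\item[(iii)] $B=\beta^{(1)}$, extended by $B(\partial,x)=B(x,\partial)=g(x)$ and $B(\partial,\partial)=c$, lies in $\Inv(\ddg)^\sigma$.
\item[(iv)] $f\in\cF$ and $\beta^{(2)}=-2f([\cdot,\cdot])$.
\end{itemize}
\end{lemm}

\begin{proof}
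The equations are polynomial identities, so they split into homogeneous parts. The part of degree $0$ of \eqref{E2} is $\chi([\dg,\dg])=0$. In degree $j+1$, its left side is
\[
\big((a+kd_1)(a+k)^j-(a+k-kd_2)a^j\big)\beta^{(j)}.
\]
For $j\ge3$ this must vanish. The coefficients of $k^{j+1}$ and $ak^j$ give $d_1\beta^{(j)}=(1+jd_1)\beta^{(j)}=0$, so $\beta^{(j)}=0$. For $j=0,1,2$ we obtain
\begin{align*}
k(d_1+d_2-1)\omega&=k\psi([\cdot,\cdot]),\\
\big(ak(d_1+d_2)+k^2d_1\big)B&=k^2g([\cdot,\cdot]),\\
\big(a^2k(1+d_1+d_2)+ak^2(1+2d_1)+k^3d_1\big)\beta^{(2)}&=k^3f([\cdot,\cdot]).
\end{align*}

The first line, together with the constant parts of \eqref{E3} and \eqref{E4}, is (ii).

The linear parts of \eqref{E3} and \eqref{E4} say that $B$ is invariant and supersymmetric on $\dg$. The second line says that $B(dx,y)=-B(x,dy)=g([x,y])$. Together with $gd=0$, this is exactly invariance for the triples involving $\partial$, which gives (iii).

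Since $f(d+1)=0$, the third line is equivalent to $\beta^{(2)}=-2f([\cdot,\cdot])$ together with $f([(d+\frac12)\dg,\dg])=0$. The coefficient of $ab$ in \eqref{E3} then gives $f([[\dg,\dg],\dg])=0$. Conversely, this last condition kills the whole quadratic part of \eqref{E3}, and the quadratic part of \eqref{E4} is automatic. This is (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemmas \ref{phi}--\ref{polypart}, the normalized cocycles are exactly those in \eqref{cocycle}, and the data are uniquely determined. A coboundary $h([\cdot,\cdot])$ is normalized if and only if $h$ vanishes on $\fl_0$ and on all $\fL_a$ with $a\ne0$. In that case $\phi_k=k\,hN$ and $\beta_a=h([\cdot,\cdot])$. So the normalized coboundaries are precisely the coboundaries defining $H^2(\ddg,\bC_1)^\sigma$.
\end{proof}

A universal central extension of $\fL$ exists if and only if $\fL$ is perfect, that is, $E_{[0]}=0$. It is then $\fL\oplus H^2(\fL)^*$, with brackets read off from \eqref{cocycle}.

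\section{Cuspidal modules over twisted loop algebras}

Let $R,\sigma,L$ be as in Theorem \ref{thm3}, with $R$ graded by the eigenvalues of $\sigma$. The twisted loop algebra is
\[
\cL=\bigoplus_{a\in\frac1n\bZ}\cL_a,\qquad \cL_a=R_{[a]}/(T+a)R_{[a]},\qquad [x(a),y(b)]=[x_ay](a+b).
\]
Here $x(a)$ is the class of $x$ in $\cL_a$, and $[x_ay]$ is the value of $[x_\lambda y]$ at $\lambda=a$. Thus $(Tx)(a)=-ax(a)$. The elements $\fl_k=-L(k)$ span a copy of $W$, we have $[\fl_0,x(a)]=ax(a)$, and the dimensions of the $\cL_a$ are bounded.

The derived algebra $R'$ is spanned by the coefficients of all $[x_\lambda y]$. An ideal containing $L$ contains $L_{(0)}R=TR$. By sesquilinearity the quotient by such an ideal is abelian, so the ideal contains $R'$. In particular, $L\in R'$ and $TR\subseteq R'$. We define $\alpha_C$ and $\cC_0$ as in Section 1, using $E=R/R'$.

The algebra $\fL(\dg,d,\sigma)$ is obtained from
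\begin{equation}\label{Rd}
R=\bC[T]\otimes(\bC L\oplus\dg),\qquad [L_\lambda x]=Tx-\lambda Nx,\quad [x_\lambda y]=[x,y]\quad(x,y\in\dg).
\end{equation}
In this case $R'=\bC[T]L+TR+\dg'$, so the two definitions of $E$ agree.

We begin with modules over $W$. Let $I(\mu,\tau)$ be the $W$-module with basis $v_\nu$, $\nu\in[\mu]$, and action $\fl_kv_\nu=(\nu+k\tau)v_{\nu+k}$.

\begin{lemm}[{\cite{Ma}, \cite[Corollary 3.7]{BF}}]\label{known}
Let $M\ne0$ be a cuspidal $\Vir$-module on which the center acts by a scalar. Then this scalar is zero, $M$ has finite length, and each composition factor embeds in some $I(\mu,\tau)$. Moreover, there is an $m$ such that, for every $s\in\bZ$, the function $p\mapsto\fl_{s-p}\fl_p\in\End(M)$ is polynomial of degree at most $m$.
\end{lemm}

For a cuspidal module $M$, put $\overline M=\prod_\mu M_\mu$, and write $\xi_\mu$ for the components of $\xi\in\overline M$. This is again a module, and it is graded by the cosets of the weights. Let $\Loc_m(M)$ be the space of $\xi\in\overline M$ for which $k\mapsto\fl_k\xi$ is polynomial of degree at most $m$. The union $\Loc(M)$ of these spaces is stable under $\fl_0$.

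\begin{lemm}\label{finite}
For a cuspidal $W$-module $M$, each $\Loc_m(M)$ is finite dimensional, and $\Loc(M)$ is a finitely generated $\bC[\fl_0]$-module.
\end{lemm}

\begin{proof}
The functors $\Loc_m$ and $\Loc$ are left exact, so by Lemma \ref{known} we may assume that $M=I(\mu,\tau)$. Let $\xi=\sum q(\nu)v_\nu\in\Loc_m(M)$. For each $\zeta\in[\mu]$, the coefficient of $v_\zeta$ in $\fl_{\zeta-\nu}\xi$ is $((1-\tau)\nu+\zeta\tau)q(\nu)$, and it is polynomial in $\nu$ of degree at most $m$. Using two values of $\zeta$, we see that $\tau q(\nu)$ and $(1-\tau)\nu q(\nu)$ have the same property. Hence $\nu q(\nu)$ is polynomial of degree at most $m+1$.

By Lemma \ref{poly}(a), $q$ is the sum of a polynomial of degree at most $m$ and a multiple of $\kappa$. Since $\fl_0$ multiplies $q$ by $\nu$, both claims follow.
\end{proof}

Next we determine which cocycles admit cuspidal modules. If a normalized cocycle $\alpha$ has a nonzero weight module $M$, then $\alpha(\fl_0,\cL)=0$. Indeed, for $u\in\cL_0$ we have $[\rho(\fl_0),\rho(u)]=\alpha(\fl_0,u)$, and the component $M_\mu\to M_\mu$ of the left side is zero. In particular, $\cL_aM_\mu\subseteq M_{\mu+a}$.

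\begin{lemm}\label{local}
Let $\alpha$ be a normalized cocycle of $\cL$ with $\alpha(\fl_0,\cL)=0$. Put $\gamma_a(x,y)=\alpha(x(a),y(-a))$. If $x$ or $y$ lies in $R'$, then $\gamma_a(x,y)$ is polynomial in $a$.
\end{lemm}

\begin{proof}
The formula $\fl_k(u,z)=([\fl_k,u],\alpha(\fl_k,u))$ makes $\cL\oplus\bC$ a cuspidal $W$-module. For $x\in R_{[0]}$, the second component of $\fl_k\fl_{s-k}x(-s)$ is $\gamma_k(L,[L_{s-k}x])$. By Lemma \ref{known} this is polynomial in $k$, so it is polynomial in $(s,k)$ by Lemma \ref{poly}(c). Putting $s=k$, we find that $\gamma_k(L,Tx)=k\gamma_k(L,x)$ is polynomial in $k$.

Now let $x\in R_{[a]}$ and $y\in R_{[-a]}$. For $b\in[a]$ and $k=b-a$, \eqref{coc} gives
\[
\gamma_k(L,[x_ay])=G(a,b)+\gamma_a(x,[L_ky]),\qquad\text{where } G(a,b)=\gamma_b([L_{b-a}x],y).
\]
So $(b-a)G(a,b)$ is polynomial in $b$, and hence in $(a,b)$ by Lemma \ref{poly}(c). It vanishes for $a=b$, so it equals $(b-a)H(a,b)$ for a polynomial $H$. As $G$ is polynomial in $a$, we get $G=H$ everywhere. Therefore $G(b,b)=-b\gamma_b(x,y)$ is polynomial in $b$.

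By Lemma \ref{poly}(a), $\gamma_b(x,y)$ is the sum of a polynomial and $\kappa(b)K(x,y)$ for a bilinear form $K$. Fix $b\neq0$ in the cocycle identity
\[
\gamma_a(x,[y_bz])=\gamma_{a+b}([x_ay],z)+(-1)^{|x||y|}\gamma_b(y,[x_az]).
\]
Lemma \ref{poly}(b) gives $K(x,[y_bz])=0$. Thus $K(R,R')=0$. The remaining case follows by skew-symmetry.
\end{proof}

\begin{remark}
If $R=R'$, then $\cL$ is perfect, and $\alpha(\fl_0,\cL)=0$ for every normalized cocycle. So in this case every central extension of $\cL$ is given by a polynomial cocycle, that is, it comes from a central extension of $R$.
\end{remark}

Let $M\ne0$ be a cuspidal $\alpha$-module, with $\alpha$ even and normalized. By Lemma \ref{known}, $\alpha$ vanishes on $W\times W$, so $M$ is a $W$-module. A \emph{field} is a family $X=(X(a))$ of operators on $M$, all of the same parity, indexed by a coset of $\bZ$. Examples are $\fl=(\fl_k)$, the fields $x=(x(a))$ for $x\in R$, and $\one=(\delta_{a,0}\,\mathrm{id})_{a\in\bZ}$. A field $U$ is \emph{local} to $X$ if
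\begin{equation}\label{loc}
[U(b),X(a)]=\sum_{j=0}^rb^jY_j(a+b)
\end{equation}
for some fields $Y_j$.

If $WM\ne0$, call $X$ \emph{good} when the functions $p\mapsto X(s-p)\fl_p$ are polynomial, of degree bounded independently of $s$. If $WM=0$, call $X$ good when $X=0$. In both cases $\fl$ is good and $\one$ is not. Linear combinations of good fields with the same coset and parity are good, and $(aX(a))$ is good whenever $X$ is.

The next lemma is a variant of Dong's lemma. It puts the commutator computation of \cite[Section 4]{LYZ} in abstract form; compare also the notion of semi-locality in \cite{MMZ}.

\begin{lemm}\label{dong}
If $X$ is good and $U$ is local to $X$ and to $\fl$, then all the fields $Y_j$ in \eqref{loc} are good.
\end{lemm}

\begin{proof}
This is clear if $WM=0$. Otherwise, fix $s$ and put $a=s-b-p$ and $y_j(p)=Y_j(s-p)\fl_p$. Then
\[
[U(b),X(a)\fl_p]=\sum_jb^jy_j(p)\pm X(a)[U(b),\fl_p].
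\]
Consider the commuting difference operators
\[
\Delta_1G(b,p)=G(b,p+1)-G(b,p),\qquad \Delta_2G(b,p)=G(b-1,p+1)-G(b,p).
\]
For some $m$ independent of $s$, the left side is killed by $\Delta_1^m$ because $X$ is good, and the last term is killed by $\Delta_2^m$ because $U$ is local to $\fl$. Hence $\Delta_1^m\Delta_2^m\sum_jb^jy_j(p)=0$.

The coefficient of $b^j$ in this identity expresses $\Delta^{2m}y_j$ as a linear combination of shifts of $y_{j+1},\dots,y_r$. By descending induction, each $y_j$ is polynomial, of degree bounded independently of $s$.
\end{proof}

\begin{prop}\label{charge}
If there is a nonzero cuspidal $\alpha$-module, then $\alpha$ is cohomologous to some $\alpha_C$. On a cuspidal $\alpha_C$-module, all the fields $x\in R'$ are good.
\end{prop}

\begin{proof}
Assume that $\alpha$ is normalized, and let $M\neq 0$ be a cuspidal $\alpha$-module. Let $R_1$ be the span of those $x\in R'$ for which $x+h(x)\one$ is good for some scalar $h(x)$. Here $h(x)$ is required to be $0$ unless $x$ is even of degree $[0]$. Since $\one$ is not good, $h$ is a well defined linear functional on $R_1$. We have $L\in R_1$, $TR_1\subseteq R_1$, and $h(L)=h(TR_1)=0$.

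Let $x\in R_1$ and $y\in R$. Then
\[
[y(b),x(a)]=[y_bx](a+b)+\gamma_b(y,x)\one(a+b).
\]
By Lemma \ref{local}, the field $y$ is local to $x+h(x)\one$ and to $\fl$. Lemma \ref{dong} shows that $[y_bx]\in R_1$ and
\begin{equation}\label{h}
h([y_bx])=\gamma_b(y,x).
\end{equation}
So $R_1$ is an ideal containing $L$, and hence $R_1=R'$.

For an arbitrary $x\in R$, apply \eqref{h} to $Tx\in R'$. Since $[y_bTx]=(T+b)[y_bx]$ and $\gamma_b(y,Tx)=b\gamma_b(y,x)$, we see that \eqref{h} holds for all $x,y\in R$ when $b\ne0$. For $y=L$ both sides are polynomial in $b$, so the value at $b=0$ gives $h(Tx)=\gamma_0(L,x)=0$. Therefore $h$ extends to an even functional on $\cL_0=R_{[0]}/TR_{[0]}$, which we extend by zero to $\cL$.

The cocycle $\alpha-h([\cdot,\cdot])$ is supported on $\cL_0\times\cL_0$, and it vanishes when one argument comes from $R'$. So it has the form $\alpha_C$.

Finally, if $\alpha=\alpha_C$ from the start, then \eqref{h} for $b\ne0$ gives $h(R')=0$. This proves the second claim.
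\end{proof}

For a cuspidal $\alpha_C$-module $M$, let
\[
Q(M)=\{\xi\in\overline M\mid a\mapsto x(a)\xi\text{ is polynomial for all }x\in R'\}.
\]
For a weight vector $v\in M$, put $\hat v=\sum_{p\in\bZ}\fl_pv\in\overline M$.

\begin{lemm}\label{Q}
Suppose that $WM\ne0$.
\begin{itemize}
\item[(a)] $Q(M)$ is a nonzero graded submodule of $\overline M$, finitely generated over $\bC[\fl_0]$.
\item[(b)] For $x\in R$, we have $x(a)=x_a+\kappa(a)\bar x$ on $Q(M)$. Here $x_a\xi$ is polynomial in $a$ for each $\xi$, and the operator $\bar x$ depends only on the image of $x$ in $E$. Moreover,
\begin{equation}\label{rel}
[x_a,y_b]=[x_ay]_{a+b},\qquad [\bar x,y_b]=0,\qquad [\bar x,\bar y]=C(\bar x,\bar y).
\end{equation}
\item[(c)] $C$ vanishes on the even part of $E_{[0]}$.
\end{itemize}
\end{lemm}

\begin{proof}
(a) For $x\in R'$ and $y\in R$ we have
\[
x(a)y(b)\xi=\pm y(b)x(a)\xi+[x_ay](a+b)\xi,
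\]
so $Q(M)$ is a submodule. It is clearly graded. For $v\in M_\mu$, the component of $x(a)\hat v$ of weight $\mu+s$ is $x(a)\fl_{s-a}v$. Hence $\hat v\in Q(M)$ by Proposition \ref{charge}, and some $\hat v$ is nonzero. Finite generation follows from Lemma \ref{finite}, because $Q(M)\subseteq\Loc(M)$.

(b) The function $ax(a)\xi=-(Tx)(a)\xi$ is polynomial. Lemma \ref{poly}(a) gives the decomposition, with $\bar x=0$ for $x\in R'$. On $Q(M)$ we have
\[
[x(a),y(b)]=[x_ay]_{a+b}+\kappa(a)\kappa(b)C(\bar x,\bar y).
\]
Comparing the polynomial coefficients of $1$, $\kappa(a)$ and $\kappa(a)\kappa(b)$ gives \eqref{rel}.

(c) The operators $\bar x$ commute with $\fl_0$. So they act on the finite dimensional space $Q(M)/(\fl_0-\mu)Q(M)$, which is nonzero for a suitable $\mu$. Now take traces in \eqref{rel}.
\end{proof}

Put $R^\flat=R_{[0]}+R'$. For $a\ne0$, the operator $T+a$ is invertible on $E$. Hence $R^\flat$ has the same loop algebra $\cL$ as $R$.

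An \emph{$(R,C)$-module} is a graded conformal $R^\flat$-module $P$, finitely generated over $\bC[T]$ and with $L_{(0)}=T$, together with a degree-preserving action of $\cC_0$ that supercommutes with all $x_\lambda$. Such a $P$ is an $\alpha_C$-module, with $x(a)$ acting as $x_a+\delta_{a,0}\bar x$ for $x\in R^\flat$. This action determines the $x_\lambda$ and the $\bar x$. We call $P$ \emph{irreducible} if it is nonzero and has no nonzero proper graded submodule.

Torsion elements of $P$ are killed by $R^\flat$. Indeed, $q(T)p=0$ implies $q(T+\lambda)x_\lambda p=0$, so $x_\lambda p=0$ when $q\ne0$. In particular, the torsion part is a submodule, and an infinite dimensional irreducible $P$ is free over $\bC[T]$.

The weighting functor of Nilsson \cite{N}, which here is the mode construction of Cheng and Kac \cite{CK}, gives a cuspidal $\alpha_C$-module
\[
F(P)=\bigoplus_{\mu\in\bC}P_{[\mu]}/(T+\mu)P_{[\mu]},\qquad x(a)\,p(\mu)=\big(x_ap+\delta_{a,0}\bar xp\big)(\mu+a).
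\]
Here $p(\mu)$ is the class of $p$ in the summand of weight $\mu$.

\begin{theo}\label{bij}
Let $P$ be an infinite dimensional irreducible $(R,C)$-module. Then $F(P)$ has a unique maximal submodule, and this submodule lies in weight $0$. Let $M(P)$ be the quotient. Then $P\mapsto M(P)$ is a bijection, on isomorphism classes, onto the simple cuspidal $\alpha_C$-modules $M$ with $WM\ne0$.
\end{theo}

\begin{proof}
For $p\in P_{[\mu]}$ put $\iota(p)=\sum_{\nu\in[\mu]}p(\nu)$. This defines a graded homomorphism $\iota:P\to\overline{F(P)}$. It is injective because $P$ is free. If $v=p(\mu)$ and $L_\lambda p=\sum_j\lambda^jp_j$, then
\begin{equation}\label{hat}
\hat v=-\iota\Big(\sum_j(-T-\mu)^jp_j\Big)\in\iota(P).
\end{equation}

Let $M'\subseteq F(P)$ be a submodule with $WM'\ne0$. By \eqref{hat}, the graded submodule $\iota^{-1}(\overline{M'})$ is nonzero. So it equals $P$, and $M'=F(P)$. Thus every proper submodule is killed by $W$ and lies in weight $0$. This proves the first claim, and shows that $WM(P)\neq0$.

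The induced map $P\to\overline{M(P)}$ is still injective. By \eqref{hat} and irreducibility, its image is the submodule generated by all the vectors $\hat v$. So $M(P)$ determines $P$.

Conversely, let $M$ be a simple cuspidal $\alpha_C$-module with $WM\ne0$. By Lemma \ref{Q}, $Q(M)$ is an $(R,C)$-module with $T=-\fl_0$. Its torsion part is killed by $W$, so it is a submodule of $M$ contained in $M_0$. It is therefore zero, and $Q(M)$ is free.

Choose a nonzero graded submodule $Q_1\subseteq Q(M)$ of minimal rank. For every nonzero graded submodule $Q_2\subseteq Q_1$, the quotient $Q_1/Q_2$ is torsion, so it is killed by $L_{(0)}=T$. Hence the intersection $P$ of all such $Q_2$ contains $TQ_1$. So $P$ is irreducible and infinite dimensional. The map $F(P)\to M$, $\xi(\mu)\mapsto\xi_\mu$, is a nonzero homomorphism, and therefore $M\cong M(P)$.
\end{proof}

\section{Classification of quasi-finite modules}

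We first treat the modules that are not cuspidal, still for a general $\cL=\cL(R,\sigma)$. The dimension count in the proof is the standard one; compare \cite[Section 4]{LYZ}.

\begin{theo}\label{noncusp}
A simple quasi-finite $\alpha$-module $M$ that is not cuspidal is a highest weight module or a lowest weight module.
\end{theo}

\begin{proof}
Assume that $\alpha$ is normalized. The weights of $M$ lie in one coset of $\frac1n\bZ$. By symmetry, we may assume that $\dim M_{\mu-k}$, $k\in\bN$, is unbounded for some $\mu$.

Choose $r\ge1$ with $\deg_\lambda[L_\lambda x]\le r$ for all $x$ in a finite homogeneous generating set of the $\bC[T]$-module $R$. For such an $x$, the element $[\fl_{b-a},x(a)]=-[L_{b-a}x](b)$ is polynomial in $a$ of degree at most $r$, and its value at $a=b$ is $bx(b)$. By interpolation,
\begin{equation}\label{gen}
\cL_b=\sum_{i=0}^r[\fl_{b-a-i},\cL_{a+i}]\qquad(b\ne0,\ a\in[b]).
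\end{equation}

The target of the action map
\[
M_{\mu-k}\longrightarrow\bigoplus_{k\le a<k+r+1}\Hom(\cL_a,M_{\mu-k+a})
\]
has dimension bounded independently of $k$. So for some $k\in\bN$ its kernel contains a homogeneous vector $v\ne0$. The subalgebra generated by $\fl_k$ and $\fl_{k+1}$ contains $\fl_j$ for all large $j$. By \eqref{gen}, $\cL_bv=0$ for all large $b$. The vectors with this property form a submodule, so every vector of $M$ has it.

Now fix any $\nu\in\bC$, and choose $j_0\ge1$ with $\fl_jM_\nu=0$ for all $j\ge j_0$. Suppose that $k\ge j_0$, $\nu+k\ne0$ and $0\ne w\in M_{\nu+k}$. Let $i\ge0$ be maximal with $\fl_iw\ne0$. Then $\fl_{i+k}$ kills both $w$ and $\fl_{-k}w\in M_\nu$. Hence
\[
0=(i+2k)\fl_iw-\delta_{i,0}\,c\,\tfrac{k^3-k}{12}\,w,
\]
where $c$ is the Virasoro central charge. This forces $i=0$ and $24(\nu+k)=c(k^2-1)$, which holds for at most two values of $k$. So the weights of $M$ are bounded above, and $M$ is a highest weight module.
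\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Part (1) is Theorem \ref{noncusp}.

Let $M\ne0$ be a cuspidal $\alpha$-module. By Proposition \ref{charge} we may assume that $\alpha=\alpha_C$. If $WM\ne0$, then $C$ vanishes on the even part by Lemma \ref{Q}(c). If $WM=0$, then $M=M_0$ is finite dimensional, and the fields $x\in R'$ are zero by Proposition \ref{charge}. So $M$ is a $\cC_0$-module on which $x(a)$ acts as $\delta_{a,0}\bar x$, and taking traces gives the same conclusion.

Conversely, if $C$ vanishes on the even part, then $\cC_0$ is the tensor product of a polynomial algebra and a finite dimensional Clifford algebra. So it has nonzero finite dimensional modules, and these are cuspidal $\alpha_C$-modules. This proves (2).

A finite dimensional $\alpha_C$-module is killed by $W$, because $W$ is simple and infinite dimensional. The remaining claims now follow from the above and Theorem \ref{bij}.
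\end{proof}

From now on $R$ is given by \eqref{Rd}, so that $\cL=\fL$. The formulas \eqref{loop} do define an $\alpha_C$-module. Indeed, their commutators are
\[
[\fl_k,x(a)]=\big((a+kd)x+a\kappa(a)\bar x\big)t^{a+k},\qquad
[x(a),y(b)]=\big([x,y]+\kappa(a)\kappa(b)C(\bar x,\bar y)\big)t^{a+b},
\]
and we have $a\kappa(a)=(a+k)\kappa(a+k)$, $\overline{dx}=\bar x$ and $\overline{[x,y]}=0$.

\begin{prop}\label{quot}
Every simple cuspidal $\alpha_C$-module $M$ with $WM\ne0$ is a quotient of $F(V)$, for some finite dimensional graded-simple $U(\ddg)\otimes\cC$-module $V$.
\end{prop}

\begin{proof}
Let $Q_m$ be the graded space of those $\xi\in Q(M)$ for which, as polynomials in $b$,
\[
\deg\fl_b\xi\le m,\qquad \deg bx(b)\xi\le m\ \ (x\in\dg),\qquad \deg x(b)\xi\le m-1\ \ (x\in\dg').
\]
By Lemmas \ref{finite} and \ref{Q}, $Q_m$ is finite dimensional, and it is nonzero for large $m$. Put $D_k=\fl_k-\fl_0$. On $\overline M$ we have
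\begin{equation}\label{comm}
\begin{aligned}
{}[\fl_b,y(a)]&=(a+b)y(a+b)+b(Ny)(a+b),\\
[x(b),y(a)]&=[x,y](a+b)+\delta_{a,0}\delta_{b,0}C(\bar x,\bar y),\\
[D_k,\fl_b]&=b(\fl_{b+k}-\fl_b)-k\fl_{b+k},\\
[D_k,x(b)]&=(b+k)x(b+k)-bx(b)+k(Nx)(b+k).
\end{aligned}
\end{equation}
Apply these operators to $\xi\in Q_m$. The first and third lines have degree at most $m$ in $b$, and the fourth has degree at most $m-1$. In the second line, the first term has degree at most $m-1$, and the last term disappears if we multiply by $b$ or take $x\in\dg'$. It follows that $Q_m$ is stable under all $y(a)$ and all $D_k$.

Let $V$ be a minimal nonzero graded subspace of $Q_m$ stable under these operators. On $V$ we have finite expansions
\[
D_k=\sum_{j\ge1}\frac{k^j}{j!}e_j,\qquad x(a)=\sum_{j\ge0}\frac{a^j}{j!}x_{(j)}+\kappa(a)\bar x\qquad(x\in\dg),
\]
with coefficients in $\End(V)$. By \eqref{rel}, the operators $\bar x$ define an action of $\cC$ that supercommutes with all $e_j$ and $x_{(j)}$. Comparing coefficients in \eqref{rel} and \eqref{comm} gives
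\begin{gather*}
[e_i,e_j]=(j-i)e_{i+j-1},\qquad [x_{(i)},y_{(j)}]=[x,y]_{(i+j)},\\
[e_i,x_{(j)}]=\big((j+id)x\big)_{(i+j-1)}.
\end{gather*}

Let $\fh$ be the Lie superalgebra spanned by all $e_j$ and $x_{(j)}$. The elements $e_{j+1}$ and $x_{(j)}$ with $j\ge1$ span a nilpotent ideal $\fn$ of $\fh$. For $j\ge1$ we have
\[
je_{j+1}=[e_1,e_{j+1}],\qquad (j+1)x_{(j)}=2[e_1,x_{(j)}]-[e_2,x_{(j-1)}].
\]
So $\fn_{\bar0}$ lies in the intersection of $[\fh_{\bar0},\fh_{\bar0}]$ with the radical of $\fh_{\bar0}$.

We now argue as in \cite[Section 3]{LYZ}. This intersection acts nilpotently on every finite dimensional module \cite[Chapter I, \S5.3]{Bo}. Each $u\in\fn_{\bar1}$ is also nilpotent, since $u^2=\frac12[u,u]$. By Engel's theorem for Lie superalgebras \cite{Sch}, $\fn$ has a nonzero common kernel in $V$. This kernel is graded and stable under $\fh$ and $\cC$. Hence $\fn V=0$.

Let $\partial$ act on $V$ as $e_1+1$, and let $x\in\dg$ act as $x_{(0)}$. Then $V$ is a graded-simple $U(\ddg)\otimes\cC$-module. For $\xi\in V_{[\mu]}$,
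\begin{align*}
\fl_k\xi_\mu&=(\fl_0\xi+ke_1\xi)_{\mu+k}=\big((\mu+k\partial)\xi\big)_{\mu+k},\\
x(a)\xi_\mu&=\big((x+\kappa(a)\bar x)\xi\big)_{\mu+a}.
\end{align*}
Thus $\xi t^\mu\mapsto\xi_\mu$ is a nonzero homomorphism $F(V)\to M$.
\end{proof}

\begin{prop}\label{simple}
Let $V$ and $V'$ be as in Theorem \ref{thm2}(3)(a). Then $F(V)$ is simple, and some $x(a)$ with $a\ne0$ acts on it nontrivially. Moreover, $F(V)\cong F(V')$ if and only if $V\cong V'$ as graded modules.
\end{prop}

\begin{proof}
If $\dg'V\ne0$, put $J=\dg'$. Suppose instead that $\dg'V=0$. Then $[\partial,x]=x$ on $V$ for all $x\in\dg$. So $\dg$ kills a generalized eigenspace of $\partial$ whose eigenvalue has maximal real part. The common kernel of $\dg$ is a graded submodule, so $\dg V=0$. In this case we put $J=E_*$.

In both cases $JV\ne0$, and the common kernel of $J$ is a graded submodule. So this kernel is zero.

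For $j\in J_{[a]}$, consider the operator $jt^a:vt^\mu\mapsto(jv)t^{\mu+a}$. It is the action of $x(a)$ if $j=x\in\dg'$, and of $ax(a)$ if $j=\bar x\in E_*$. In particular, some $x(a)$ with $a\ne0$ acts nontrivially. The span $\cJ$ of these operators is stable under multiplication by $t^{\pm1}$ and under brackets with $\fL$.

Let $M'\subseteq F(V)$ be a nonzero submodule. Then $\cJ M'\subseteq M'$ is a nonzero submodule stable under $t^{\pm1}$. So $\cJ M'=\bigoplus_\mu V^1_{[\mu]}t^\mu$ for a graded subspace $V^1\subseteq V$, stable under $\partial$ and under all $x+\kappa(a)\bar x$. Since $\kappa$ is not constant on any coset, $V^1$ is stable under $x$ and $\bar x$ separately. Thus $V^1=V$. This shows that $F(V)$ is simple and that $F(V)=\cJ F(V)$.

Let $\theta:F(V)\to F(V')$ be an isomorphism. Then $\dg'V=0$ if and only if $\dg'V'=0$, so the same $J$ serves for both modules, and $\theta$ commutes with all $jt^a$. For $w\in F(V)$,
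\[
\theta(t\cdot jt^aw)=jt^{a+1}\theta(w)=t\cdot\theta(jt^aw).
\]
So $\theta$ commutes with $t$, and it is induced by a graded linear isomorphism $V\to V'$. By \eqref{loop}, this map commutes with $\partial$ and with all $x+\kappa(a)\bar x$. Hence it is an isomorphism of modules. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Parts (1) and (2) are special cases of Theorem \ref{thm3}. We prove (3).

The modules of type (a) are handled by Proposition \ref{simple}, which also shows that they are not of type (b). For type (b), note that $\End_W(I)=\bC$. So every $W$-submodule of $I\otimes S$ has the form $I\otimes S'$. Hence $I\otimes S$ is simple, and it determines $I$ and $S\cong\Hom_W(I,I\otimes S)$.

Now let $M$ be a simple cuspidal $\alpha_C$-module. If $WM=0$, then $M$ is of type (b) with $I$ trivial, by Theorem \ref{thm3}. Otherwise $M$ is a quotient of some $F(V)$, by Proposition \ref{quot}. If $\dg V+E_*V\ne0$, then $M\cong F(V)$ by Proposition \ref{simple}.

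In the remaining case, $x(a)$ acts on $M$ as $\delta_{a,0}\bar x$, where the operators $\bar x$ give an action of $\cC_0$ commuting with $W$. Choose a simple $\cC_0$-submodule $S$ of a weight space of $M$. The even $\cC_0$-homomorphisms $S\to M$ form a nonzero cuspidal $W$-module, which has a simple submodule $I$ by Lemma \ref{known}. Evaluation $I\otimes S\to M$ is a nonzero homomorphism of simple modules, so it is an isomorphism.
\end{proof}

\begin{remark}
Suppose that $E=0$, and let $V$ be as in type (a), with $V_{[\lambda]}\ne0$. Let $V'$ be a simple quotient of $V$ as a $\ddg$-module, with the grading forgotten. The induced map from $F(V)$ to the loop module $\Gamma(V',\lambda)$ of \cite{LYZ} is nonzero, hence injective. This is how Theorem \ref{thm2} implies \cite[Theorem 2]{LYZ}.
\end{remark}

\section{Examples}

The first three examples are excluded in \cite{LYZ}. The last one illustrates Theorem \ref{thm3}.

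\begin{exam}\label{ex1}
Let $\dg=\bC e$ be even and $d=1$, so that $E=\dg$.

For $n=1$, the algebra $\fL$ is the semidirect product of $W$ with the module of $1$-forms. Theorem \ref{thm1} gives $\dim H^2(\fL)=3$, with parameters $B(\partial,\partial)$, $\psi(e)$ and $\chi(\bar e)$. This agrees with \cite{GJP,BV}, whereas the formula of \cite{LYZ} would give $1$. The simple cuspidal modules are the simple cuspidal $W$-modules, with $e(a)$ acting as $\eta\,\delta_{a,0}$ for an arbitrary $\eta\in\bC$.

For $n>1$, we get $\dim H^2(\fL)=2$ if $n=2$, and $\dim H^2(\fL)=1$ otherwise. Up to parity, the modules of type (a) are the spaces $t^\lambda\bC[t^{\pm1/n}]$ with
\begin{equation}\label{polemod}
\fl_kt^\mu=(\mu+k\tau)t^{\mu+k},\qquad e(a)t^\mu=\frac{\eta}{a}\,t^{\mu+a}\qquad(\tau\in\bC,\ \eta\ne0).
\end{equation}

For every $n$, the element $e$ kills all finite dimensional simple $\ddg$-modules. So the modules with $\eta\ne0$ are not subquotients of the loop modules of \cite{LYZ}.
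\end{exam}

\begin{exam}
Let $\dg=\bC e$ be odd, $d=1$ and $n=1$. Now $\dim H^2(\fL)=4$. The additional cocycle is $\alpha_C$ with $C(\bar e,\bar e)=1$, and for it $\cC_0$ is a Clifford algebra on one generator. The simple cuspidal $\alpha_C$-modules are the modules $I\otimes\bC^{1|1}$. Thus a nontrivial central charge can act on a cuspidal module, which never happens under the hypothesis of \cite{LYZ}.
\end{exam}

\begin{exam}
Let $\dg$ be the Heisenberg algebra with basis $e,y,z$ and $[e,y]=z$, and let $d=\mathrm{diag}(1,-1,0)$. Then $E=\bC\bar e$ and $\dim\Inv(\ddg)=2$.

For $\sigma=1$, the five summands in Theorem \ref{thm1} have dimensions $1,2,2,1,0$. So $\dim H^2(\fL)=6$.

For $\sigma=\mathrm{diag}(-1,-1,1)$, the dimensions are $0,2,0,0,1$. In this case $\fL$ is perfect, and its universal central extension has a three-dimensional kernel. One of the central terms is non-polynomial:
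\[
[e(a),e(b)]=\delta_{a+b,0}\,a^{-1}\mathbf c.
\]
Since $\ddg$ is solvable and $\dg=[\ddg,\ddg]$, the algebra $\dg$ kills every finite dimensional graded-simple $V$. So the modules of type (a) are given by \eqref{polemod} with $n=2$, where all $y(a)$ and $z(a)$ act as zero.
\end{exam}

\begin{exam}
Let $R$ be a finite simple Lie conformal superalgebra with a Virasoro element, and let $\sigma=1$. Then $E=0$. By Theorem \ref{thm3}, the nontrivial simple cuspidal $\cL$-modules are parametrized by pairs consisting of a coset in $\bC/\bZ$ and a nontrivial finite irreducible conformal $R$-module with $L_{(0)}=T$. Classifications of conformal modules, such as \cite{CK,BKL,BC}, therefore yield classifications of cuspidal modules.

For the known superconformal algebras of rank at least one, the cuspidal modules were classified by other methods in \cite{MMZ}. The nonzero central charge found there for $K(4)$ does not conflict with Theorem \ref{thm3}, because $\cL(K_4',1)$ is itself a proper central extension of $K(4)$.
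\end{exam}

\end{document}
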